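\documentclass{amsproc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\dtop}{\delta_{\mathrm{top}}}
\newcommand{\Gtop}{\Gamma^{\mathrm{top}}}
\newcommand{\Mat}[1]{\mathcal{M}_{#1}(\mathbb{C})}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Triangular Matrices and a Lower Bound]{Triangular Matrices and the
MF-trace Lower Bound for Topological Free Entropy Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the lower bound of Hadwin, Li, Li and Shen for
the topological free entropy dimension $\dtop$. The covering estimate behind it
comes from the Gram--Schmidt process and one comparison of Lebesgue volumes.
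Nothing from free entropy theory is needed beyond the definitions.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the lower bound obtained by D. Hadwin, Q. Li, W. Li and
J. Shen \cite[Theorem 9]{HLLS} for Voiculescu's topological free entropy
dimension \cite{V3}. They proved that if $\tau$ is an MF-trace on
$\cA=C^{\ast}(x_{1},\ldots,x_{n})$, then
\[
\dtop(x_{1},\ldots,x_{n})\geq\delta_{0}(b,\hat{\tau})
\]
for every selfadjoint $b$ in $\pi_{\tau}(\cA)''$. They deduced that
$\dtop\geq1$ when the number of inequivalent finite-dimensional irreducible
representations of $\cA$ is zero or infinite. We prove both results directly
from the definitions.

The proof in \cite{HLLS} uses Kaplansky's density theorem and the Lipschitz
property of polynomials to pass to unitary orbits of selfadjoint matrices, and we
keep this reduction. It then quotes two results. One is Voiculescu's
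semicontinuity theorem for $\delta_{0}$. The other, which carries the main
difficulty, is the theorem of Dost\'{a}l and Hadwin \cite{DH} that computes
$\delta_{0}$ from covering numbers of unitary orbits.

Lower bounds for such covering numbers, uniform in the size of the matrices, go
back to Szarek's work on homogeneous spaces \cite{S}, which rests on estimates
for the exponential map. See also \cite{P} for Grassmann manifolds, \cite{MW}
for an extension of the Grassmann bound to other orbits, and \cite{J1} for the
use of Szarek's estimates in von Neumann algebras. The argument closest to ours
is that of Hadwin and Shen \cite[Section 3]{HS}. They bound the Haar measure of
the set of unitaries that almost commute with a matrix $B$, and conclude that
many translates of this set are needed to cover the unitary group. This requires
an estimate for the Haar measure of balls, and their exponent is not sharp when
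the eigenvalues of $B$ are only clustered.

Our simplification is to multiply these unitaries by upper triangular
contractions. The translates then cover the unit ball of a vector space, where
Lebesgue measure can be used. If $B$ is diagonal with increasing entries, each
product is small in its lower left corner, and stretching that corner gives the
volume bound. The exponent is sharp enough for the full theorem, whatever the
spectrum of $B$. Thus the covering estimate needs no Haar measure, no geometry
of homogeneous spaces and no norm but the operator norm.

Section 2 contains the definitions. We prove the covering estimate in section 3
and the two theorems in section 4. The number $\delta_{0}(b,\hat{\tau})$ enters
only through the upper estimate in Voiculescu's well-known formula for it; for
completeness, section 5 recalls a proof of that estimate.

\section{Definitions and Preliminaries}

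Throughout, $\cA$ is a unital C*-algebra generated by a selfadjoint tuple
$\vec{x}=(x_{1},\ldots,x_{n})$. For generators that are not selfadjoint one
allows arbitrary matrices in $\Gtop$ below, and the proofs are the same.

\subsection{Traces and Spectral Distributions.}

We write $\tau_{k}$ for the normalized trace on $\Mat{k}$. A tracial state
$\tau$ on $\cA$ has a GNS representation $\pi_{\tau}$ and induces a faithful
normal tracial state $\hat{\tau}$ on $\pi_{\tau}(\cA)''$. If $y$ is a selfadjoint
element of $\Mat{k}$ or of $\pi_{\tau}(\cA)''$, then $\mu_{y}$ is its spectral
distribution with respect to $\tau_{k}$ or $\hat{\tau}$.

\subsection{Covering Numbers and Unitary Orbits.}

Matrices carry the operator norm, and $\|\vec{A}\|=\max_{j}\|A_{j}\|$. We let
$\cU_{k}$ be the unitary group of $\Mat{k}$ and put
\[
\cU(\vec{A})=\{(UA_{1}U^{\ast},\ldots,UA_{n}U^{\ast}):U\in\cU_{k}\}.
\]
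Let $\nu(E,\omega)$ be the least number of open $\omega$-balls with centers in
$E$ that cover $E$. If $N$ open $\omega$-balls with arbitrary centers cover $E$,
then $\nu(E,2\omega)\leq N$. Hence, if $E\subseteq F$ and $f$ is $L$-Lipschitz
on $E$ with $L>0$, then
\begin{equation}
\nu(F,\omega)\geq\nu(f(E),2L\omega). \label{lip}
\end{equation}

\subsection{Voiculescu's Free Entropy Dimensions.}

Enumerate the noncommutative $\ast$-polynomials in $n$ variables with
coefficients in $\mathbb{Q}+i\mathbb{Q}$ as $p_{1},p_{2},\ldots$. The set
$\Gtop(\vec{x};k,\varepsilon,r)$ consists of the selfadjoint tuples
$\vec{A}\in\Mat{k}^{n}$ with
$\bigl|\|p_{j}(\vec{A})\|-\|p_{j}(\vec{x})\|\bigr|<\varepsilon$ for $j\leq r$.
It is invariant under unitary conjugation. One defines
\[
\dtop(\vec{x})=\limsup_{\omega\rightarrow0^{+}}\ \inf_{\varepsilon,r}\
\limsup_{k\rightarrow\infty}
\frac{\log\nu(\Gtop(\vec{x};k,\varepsilon,r),\omega)}{-k^{2}\log\omega}.
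\]
For $b=b^{\ast}\in\pi_{\tau}(\cA)''$ and a fixed $R>\|b\|$, let
$\Gamma_{R}(b;k,\varepsilon,r)$ consist of the selfadjoint $A\in\Mat{k}$ with
$\|A\|\leq R$ and $|\tau_{k}(A^{j})-\hat{\tau}(b^{j})|<\varepsilon$ for
$j\leq r$. The same formula with these sets defines $\delta_{0}(b,\hat{\tau})$.
This is the covering form of the definition used in \cite{HLLS}; see also
\cite{J2}.

\begin{proposition}
\label{formula}\cite{V1}, \cite{V2} For every selfadjoint
$b\in\pi_{\tau}(\cA)''$,
\[
\delta_{0}(b,\hat{\tau})\leq1-\sum_{t\in\mathbb{R}}\mu_{b}(\{t\})^{2}.
\]
\end{proposition}

Voiculescu showed that equality holds, but we never use the reverse inequality.

\subsection{MF-algebras and MF-traces.}

The algebra $\cA$ is \emph{MF} \cite{BK} if there are tuples
$\vec{A}_{s}\in\Mat{k_{s}}^{n}$ with
\begin{equation}
\|p(\vec{A}_{s})\|\rightarrow\|p(\vec{x})\|
\quad\text{for every $\ast$-polynomial }p. \label{td}
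\end{equation}
Following \cite{HLLS}, we call a tracial state $\tau$ an \emph{MF-trace} if the
tuples can be chosen so that also
\begin{equation}
\tau_{k_{s}}(p(\vec{A}_{s}))\rightarrow\tau(p(\vec{x}))
\quad\text{for every $\ast$-polynomial }p. \label{dist}
\end{equation}
By \eqref{td} the tuples are bounded and their imaginary parts tend to $0$, so
we take them to be selfadjoint. Replacing $\vec{A}_{s}$ by a direct sum of $s$
copies of itself, we also arrange that $k_{s}\rightarrow\infty$.

\section{Covering Numbers of Unitary Orbits}

\begin{lemma}
\label{orbit}Suppose $m\in\mathbb{N}$ and $B\in\Mat{k}$ is selfadjoint, with
$\|B\|<m$ and eigenvalues $\lambda_{1}\leq\cdots\leq\lambda_{k}$. Let $d$ be the
number of ordered pairs $(i,j)$ with $|\lambda_{i}-\lambda_{j}|>2$. Then, for
$0<\eta\leq1$,
\[
\nu\Bigl(\cU(B),\frac{\eta}{4m^{2}}\Bigr)\geq4^{-k^{2}}\eta^{-d}.
\]
\end{lemma}

\begin{proof}
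After conjugating $B$ and adding $m$ to it, we may assume that
$B=\mathrm{diag}(\lambda_{1},\ldots,\lambda_{k})$ with
$0<\lambda_{1}\leq\cdots\leq\lambda_{k}<2m$. For $u=0,\ldots,2m-1$, let $P_{u}$
be the spectral projection of $B$ for $[u,u+1)$, and put
\[
\Pi(X)=\sum_{u\geq v+2}P_{u}XP_{v}.
\]
The map $\Pi$ keeps certain entries of $X$ and replaces the rest by $0$. It keeps
the $d/2$ complex entries $(i,j)$ with $\lambda_{i}-\lambda_{j}>2$, so it is a
projection of real rank at least $d$.

\textbf{Claim:} If $W\in\Mat{k}$ and $T$ is an upper triangular contraction,
then
\[
\|\Pi(WT)\|\leq4m^{2}\|BW-WB\|.
\]

\textbf{Proof of Claim:} Fix $u\geq v+2$, and let $Q=P_{0}+\cdots+P_{v}$ and
$Z=P_{u}WQ$. The range of $Q$ is spanned by an initial segment of the standard
basis, so it is invariant under $T$. Hence $P_{u}WTP_{v}=ZTP_{v}$. Also,
$\|BZ\|\geq u\|Z\|$ because $B\geq u$ on the range of $P_{u}$, and
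$\|ZB\|\leq(v+1)\|Z\|$ because $\|QB\|\leq v+1$. As in the $\sin\theta$ theorem
of Davis and Kahan \cite{DK}, this gives
\[
\|P_{u}WTP_{v}\|\leq\|Z\|\leq\|BZ-ZB\|=\|P_{u}(BW-WB)Q\|.
\]
There are fewer than $4m^{2}$ pairs $(u,v)$, and the claim follows.

Let $\mathbb{B}$ be the closed unit ball of $\Mat{k}$, and let
\[
K=\{X\in\mathbb{B}:\|\Pi(X)\|\leq\eta\}.
\]
Suppose $V_{1},\ldots,V_{N}\in\cU_{k}$ and the balls of radius $\eta/(4m^{2})$
about the $V_{l}BV_{l}^{\ast}$ cover $\cU(B)$. By the Gram--Schmidt process, each
$X\in\mathbb{B}$ is a product $UT$ of a unitary and an upper triangular
contraction. For some $l$, the unitary $W=V_{l}^{\ast}U$ satisfies
\[
\|BW-WB\|=\|V_{l}BV_{l}^{\ast}-UBU^{\ast}\|<\frac{\eta}{4m^{2}},
\]
so $V_{l}^{\ast}X=WT\in K$ by the claim. Thus
$\mathbb{B}\subseteq V_{1}K\cup\cdots\cup V_{N}K$. Multiplication by a unitary
preserves Lebesgue measure on $\Mat{k}=\mathbb{R}^{2k^{2}}$, whence
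\[
\vol(\mathbb{B})\leq N\vol(K).
\]
On the other hand, the map $X\mapsto X+(\eta^{-1}-1)\Pi(X)$ has real determinant
at least $\eta^{-d}$ and sends $K$ into $2\mathbb{B}$, whence
\[
\eta^{-d}\vol(K)\leq4^{k^{2}}\vol(\mathbb{B}).
\]
Together these inequalities give $N\geq4^{-k^{2}}\eta^{-d}$.
\end{proof}

\section{The General Lower Bound}

\begin{theorem}
\label{lower}\cite[Theorem 9]{HLLS} Suppose $\tau$ is an MF-trace on a unital
MF-algebra $\cA=C^{\ast}(x_{1},\ldots,x_{n})$. Then every selfadjoint
$b\in\pi_{\tau}(\cA)''$ satisfies
\[
\dtop(x_{1},\ldots,x_{n})\geq1-\sum_{t\in\mathbb{R}}\mu_{b}(\{t\})^{2}
\geq\delta_{0}(b,\hat{\tau}).
\]
\end{theorem}

\begin{proof}
The second inequality is Proposition \ref{formula}. To prove the first, put
\[
\Phi(y)=(\mu_{y}\times\mu_{y})\{(t,t'):|t-t'|>2\}
\]
for selfadjoint $y$. If the moments of a bounded selfadjoint sequence $y_{s}$
converge to those of $y$, then $\mu_{y_{s}}\times\mu_{y_{s}}$ converges weakly
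to $\mu_{y}\times\mu_{y}$, by the Weierstrass theorem. The set defining $\Phi$
is open, so
\begin{equation}
\liminf_{s\rightarrow\infty}\Phi(y_{s})\geq\Phi(y). \label{open}
\end{equation}

Fix $\alpha<1-\sum_{t}\mu_{b}(\{t\})^{2}=(\mu_{b}\times\mu_{b})\{t\neq t'\}$.
Then $\Phi(cb)>\alpha$ for some large $c>0$. By Kaplansky's density theorem,
$cb$ is the strong limit of a bounded sequence of selfadjoint polynomials in
$\pi_{\tau}(\vec{x})$. So \eqref{open} gives a polynomial $f=f^{\ast}$ with
$\Phi(\pi_{\tau}(f(\vec{x})))>\alpha$. Choose $\vec{A}_{s}$ as in \eqref{td} and
\eqref{dist}, and let $B_{s}=f(\vec{A}_{s})$. By \eqref{open} again,
$\Phi(B_{s})>\alpha$ for large $s$. This says that the number $d$ attached to
$B_{s}$ in Lemma \ref{orbit} exceeds $\alpha k_{s}^{2}$.

Choose an integer $m>\sup_{s}\|B_{s}\|$. Let $L\geq1$ be a Lipschitz constant
for $f$ on the matrix tuples, of every size, with norm at most
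$\sup_{s}\|\vec{A}_{s}\|$. Put $C=8Lm^{2}$ and suppose $0<\omega<1/C$. Given
$\varepsilon$ and $r$, the set $\Gtop(\vec{x};k_{s},\varepsilon,r)$ contains
$\cU(\vec{A}_{s})$ for large $s$, and $f$ maps $\cU(\vec{A}_{s})$ onto
$\cU(B_{s})$. By \eqref{lip} and Lemma \ref{orbit} with $\eta=C\omega$,
\[
\nu(\Gtop(\vec{x};k_{s},\varepsilon,r),\omega)\geq\nu(\cU(B_{s}),2L\omega)
\geq4^{-k_{s}^{2}}(C\omega)^{-\alpha k_{s}^{2}}
\]
for large $s$. Since $C$ does not depend on $\varepsilon$, $r$ or $\omega$,
\[
\dtop(\vec{x})\geq\lim_{\omega\rightarrow0^{+}}
\frac{\log4+\alpha\log(C\omega)}{\log\omega}=\alpha.
\]
Taking the supremum over $\alpha$ completes the proof.
\end{proof}

In \cite{HLLS}, the second case of the next theorem relies on a separate
computation of $\dtop$ for finite-dimensional algebras. We obtain both cases from
the first inequality in Theorem \ref{lower}. The direct sum construction in the
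proof is taken from \cite[Section 3]{HLLS}.

\begin{theorem}
\label{alt}\cite[Theorem 10]{HLLS} Suppose the unital MF-algebra
$\cA=C^{\ast}(x_{1},\ldots,x_{n})$ has, up to unitary equivalence, either no
finite-dimensional irreducible representations or infinitely many. Then
$\dtop(x_{1},\ldots,x_{n})\geq1$.
\end{theorem}

\begin{proof}
It is enough to find, for each $N$, an MF-trace $\tau$ and projections
$e_{1},\ldots,e_{N}\in\pi_{\tau}(\cA)''$ of trace $1/N$ with sum $1$. Indeed,
Theorem \ref{lower} with $b=\sum_{j}je_{j}$ then gives
$\dtop(\vec{x})\geq1-1/N$. Choose $\vec{A}_{s}$ satisfying \eqref{td}.

In the first case, pass to a subsequence along which
$\tau_{k_{s}}(p(\vec{A}_{s}))$ converges for every $p$. The limit has modulus at
most $\|p(\vec{x})\|$, so it defines an MF-trace $\tau$. If the finite von Neumann
algebra $\pi_{\tau}(\cA)''$ had a minimal projection, its central support would
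cut out a finite type I factor, and $\cA$ would have a finite-dimensional
representation. So there are no minimal projections, and $1$ can be divided into
$N$ projections of equal trace.

In the second case, take $N$ inequivalent finite-dimensional irreducible
representations. Let $\rho:\cA\rightarrow\Mat{l}$ be a direct sum of copies of
them in which each isotypic summand has dimension $l/N$. The direct sum of
$\vec{A}_{s}$ and $sk_{s}$ copies of $\rho(\vec{x})$ satisfies \eqref{td} and
\eqref{dist} with $\tau=\tau_{l}\circ\rho$, so $\tau$ is an MF-trace. The algebra
$\pi_{\tau}(\cA)''\cong\rho(\cA)$ has $N$ minimal central projections, each of
trace $1/N$.
\end{proof}

\begin{remark}
The restriction to finite-dimensional representations in the second case appears
in \cite[Theorem 10]{HLLS}, though not in the introduction to that paper. It is
needed. The unitization of $C[0,1]\otimes\mathcal{K}(\ell^{2})$ has infinitely
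many inequivalent irreducible representations, but its only tracial state is a
character, so its generators have $\dtop=0$ by \cite[Theorem 3]{HLLS}.
\end{remark}

\section{Voiculescu's Upper Estimate}

This section is not new, and a reader who knows Voiculescu's formula can omit
it. We parametrize orbits as in \cite{S} and round eigenvalues as in
\cite[Section 4]{HS}.

\begin{proof}[Proof of Proposition \ref{formula}]
Suppose $D\in\Mat{k}$ is selfadjoint, $\|D\|\leq R$, and its commutant $\{D\}'$
has dimension $h$ and unitary group $H$. Give $\cU_{k}$ the Riemannian metric
induced by the Hilbert--Schmidt norm. A shortest path from $1$ to a coset $UH$
is a geodesic $e^{itX}$, $0\leq t\leq1$, with $X=X^{\ast}$ and $\|X\|\leq\pi$.
It meets $UH$ orthogonally, so $X\perp\{D\}'$. Therefore $\cU(D)$ is the image,
under the $2R$-Lipschitz map $X\mapsto e^{iX}De^{-iX}$, of a ball of radius
$\pi$ in a real normed space of dimension $k^{2}-h$. By comparison of volumes,
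a maximal $\gamma$-separated subset of this ball has at most
$(1+2\pi/\gamma)^{k^{2}-h}$ points. Hence
\[
\nu(\cU(D),\omega)\leq(1+4\pi R/\omega)^{k^{2}-h}.
\]

Let $\sigma=\sum_{t}\mu_{b}(\{t\})^{2}$ and $\omega>0$. Divide $[-R,R]$ into
intervals $I_{1},\ldots,I_{q}$ of length less than $\omega$ whose endpoints are
not atoms of $\mu_{b}$. On $[-R,R]$ convergence of moments implies weak
convergence. So there are $\varepsilon$ and $r$ such that, for every $k$ and
every $A\in\Gamma_{R}(b;k,\varepsilon,r)$,
\[
\sum_{j}\mu_{A}(I_{j})^{2}\geq\sum_{j}\mu_{b}(I_{j})^{2}-\omega
\geq\sigma-\omega.
\]
Move each eigenvalue of $A$ to the midpoint of its interval. This changes $A$ by
less than $\omega$ and puts it in one of at most $(k+1)^{q}$ orbits $\cU(D)$,
each with $h\geq(\sigma-\omega)k^{2}$. It follows that
\[
\nu(\Gamma_{R}(b;k,\varepsilon,r),4\omega)
\leq(k+1)^{q}(1+4\pi R/\omega)^{(1-\sigma+\omega)k^{2}}.
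\]
Take logarithms, divide by $-k^{2}\log(4\omega)$, and let $k\rightarrow\infty$
and then $\omega\rightarrow0^{+}$. We get
$\delta_{0}(b,\hat{\tau})\leq1-\sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK}B. Blackadar, E. Kirchberg, Generalized inductive limits of
finite-dimensional C*-algebras, Math. Ann. 307 (1997), 343--380.

\bibitem{DK}C. Davis, W. M. Kahan, The rotation of eigenvectors by a
perturbation. III, SIAM J. Numer. Anal. 7 (1970), 1--46.

\bibitem{DH}M. Dost\'{a}l, D. Hadwin, An alternative to free entropy for free
group factors, Acta Math. Sin. (Engl. Ser.) 19 (2003), 419--472.

\bibitem{HLLS}D. Hadwin, Q. Li, W. Li, J. Shen, MF-traces and a lower bound for
the topological free entropy dimension in unital C*-algebras, arXiv:1109.0673.

\bibitem{HS}D. Hadwin, J. Shen, Topological free entropy dimension in unital
C*-algebras, arXiv:0704.0667.

\bibitem{J1}K. Jung, The free entropy dimension of hyperfinite von Neumann
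algebras, Trans. Amer. Math. Soc. 355 (2003), 5053--5089.

\bibitem{J2}K. Jung, A free entropy dimension lemma, Pacific J. Math. 211
(2003), 265--271.

\bibitem{MW}O. Mangoubi, Y. Wu, S. Kale, A. Guha Thakurta, N. K. Vishnoi,
Private matrix approximation and geometry of unitary orbits, arXiv:2207.02794.

\bibitem{P}A. Pajor, Metric entropy of the Grassmann manifold, Convex Geometric
Analysis, 181--188, MSRI Publ. 34, Cambridge Univ. Press, 1999.

\bibitem{S}S. Szarek, Metric entropy of homogeneous spaces, Quantum Probability,
395--410, Banach Center Publ. 43, Polish Acad. Sci., Warsaw, 1998.

\bibitem{V1}D. Voiculescu, The analogues of entropy and of Fisher's information
measure in free probability theory II, Invent. Math. 118 (1994), 411--440.

\bibitem{V2}D. Voiculescu, The analogues of entropy and of Fisher's information
measure in free probability theory III: The absence of Cartan subalgebras, Geom.
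Funct. Anal. 6 (1996), 172--199.

\bibitem{V3}D. Voiculescu, The topological version of free entropy, Lett. Math.
Phys. 62 (2002), 71--82.

\end{thebibliography}
\end{document}
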